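\documentclass{llncs}

\usepackage{latexsym,amsmath,amssymb}
\usepackage[nocompress]{cite}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\St}{\textit{St}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{An Enumeration of Digital Planes \\ and of Threshold Functions on Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An $(m,n)$-cube is a piece of size $m\times n$ of a digital plane. A threshold function on a grid is the indicator function of a half-space. The planar versions of these objects, which include the finite Sturmian words, were enumerated long ago. Our main result expresses their number, in every dimension, as a signed count of empty lattice polytopes. It parallels the correspondence between bispecial Sturmian words and Christoffel words. In dimension three it gives exact formulae: in particular, there are asymptotically $17m^4n^4/(144\pi^2\zeta(3))$ distinct $(m,n)$-cubes, and $14n^9/(9\pi^2\zeta(3))$ threshold functions on the $n\times n\times n$ grid. We then prove asymptotic formulae in every fixed dimension, and determine how the constant for threshold functions behaves when the dimension grows.
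\end{abstract}

\section{Introduction}\label{sec:intro}

A digital line is the sequence of the integer parts of an affine function at consecutive integers. When the slope lies in $[0,1]$, the differences of consecutive terms form a binary word, and the finite words obtained in this way are the \emph{finite Sturmian words}. By a theorem of Lipatov \cite{Lip82} and Mignosi \cite{Mig91}, the number of those of length $n$ is
\[
\St(n)=1+\sum_{q=1}^{n}(n+1-q)\phi(q)\sim\frac{n^3}{\pi^2},
\]
where $\phi$ is Euler's function. A closely related task is to count the \emph{threshold functions} on a grid, that is, the subsets that can be cut out by a half-space. For planar grids an exact formula is known here too, and the $n\times n$ grid has asymptotically $6n^4/\pi^2$ threshold functions \cite{KLB90,AcZu91,Ale10,HaMe13}.

Much less is known one dimension higher. An \emph{$(m,n)$-cube} is an array
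\[
\big(\lfloor \alpha i+\beta j+\gamma\rfloor\big)_{0\le i<m,\ 0\le j<n},\qquad \alpha,\beta\in[0,1],\quad \gamma\in[0,1).
\]
These arrays are the local configurations of digital planes (see the survey \cite{BCK07}), and it is an open problem to determine their number $U_{m,n}$. Domenjoud, Jamet, Vergnaud and Vuillon \cite{DJVV12} solved it for $m=2$. For general sizes, Daurat, Tajine and Zouaoui \cite{DTZ09} gave an upper bound, which has order $n^8$ when $m=n$.\footnote{An upper bound of order $n^7\log^2 n$ is stated in \cite{Kho15}. It is incompatible with Theorem~\ref{theor:three} below.}

The situation is similar for threshold functions on the grid $\{0,\ldots,n-1\}^d$. Schl\"afli's classical bound (see \cite{Win66}) shows that there are at most $(2+o(1))n^{d^2}/d!$ of them for fixed $d$. The logarithm of their number has been estimated for $d\to\infty$ \cite{Zue89,IrKo98}. B\'ar\'any, Harcos, Pach and Tardos \cite{BHPT01} found the order of magnitude of a related quantity, the number of linear hyperplanes spanned by the lattice points of a large ball. However, we know of no asymptotic formula as $n\to\infty$ in any fixed dimension $d\ge 3$.

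Our main result has an analogue for words in a theorem of Fici \cite{Fi12}. The bispecial Sturmian words, which govern the second difference of $\St(n)$, are the words obtained by digitizing a lattice segment and deleting the two end letters. They are strictly bispecial if the segment is primitive, and they contribute nothing to the second difference if it is not. A similar picture holds in higher dimension. Segments become lattice polytopes, and the second difference becomes a mixed difference over all the vertices. Primitive segments become \emph{empty} polytopes, whose only lattice points are their vertices. Our main result (Theorem~\ref{theor:main}) counts threshold functions and pieces of digital hyperplanes, on any convex set of lattice points, as alternating sums over empty polytopes.

Every empty polygon is a triangle or a parallelogram. So we obtain exact formulae for $U_{m,n}$ and for the number of threshold functions on any three-dimensional box (Corollaries~\ref{cor:cubes} and~\ref{cor:box}). They yield
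\[
U_{n,n}=\frac{17}{144\pi^2\zeta(3)}\,n^8+O(n^7\log n),
\]
and $14n^9/(9\pi^2\zeta(3))+O(n^8\log n)$ threshold functions on the cubic grid of side $n$ (Theorem~\ref{theor:three}).

We then prove asymptotic formulae in every dimension and for every convex shape (Theorem~\ref{theor:all}). In particular, the grid $\{0,\ldots,n-1\}^d$ has asymptotically $2\theta_d\,n^{d^2}/d!$ threshold functions, for a constant $\theta_d\in(0,1]$. For $d\ge4$ we obtain $\theta_d$ as a convergent series of integrals, not in closed form. We show that $1-\theta_d\sim\frac18d^3(2/3)^d$ as $d\to\infty$ (Theorem~\ref{theor:large}).

Several of our tools are borrowed. Counting cells in the space of parameters goes back, for Sturmian words, to Berstel and Pocchiola \cite{BePo93}. We count cells with the formulae of Winder and Zaslavsky \cite{Win66,Zas77} and their toric version \cite{ERS09,Moci12}. Grouping subsets according to their convex hull is a familiar device in the theory of convex geometries (cf.~\cite{EdRe00}).

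Sec.~\ref{sec:def} contains the definitions and the formulae for counting cells. The main result is proved in Sec.~\ref{sec:main}, and applied to dimension three in Sec.~\ref{sec:three}. Sec.~\ref{sec:all} treats an arbitrary fixed dimension, and Sec.~\ref{sec:large} the constants $\theta_d$ for large $d$.

\section{Lattice sets and patterns}\label{sec:def}

Let $X$ be a finite set of points in a real affine space. Its \emph{rank} $\rk X$ is the largest size of an affinely independent subset. An independent subset of that size is a \emph{basis} of $X$, and $b(X)$ is the number of bases. We put
\[
\mu_r(X)=\sum_{S\subseteq X,\ \rk S=r}(-1)^{|S|-r},\qquad \mu(X)=\mu_{\rk X}(X).
\]
By Whitney's broken circuit theorem (see \cite{Bj92}), one has
\begin{equation}\label{eq:nbc}
1\le\mu(X)\le b(X).
\end{equation}
Grouping the sets $S$ by their affine hull, we get $\mu_r(X)=\sum_H\mu(X\cap H)$, where $H$ ranges over the affine subspaces spanned by $r$ independent points of $X$. Hence $0\le\mu_r(X)\le\binom{|X|}{r}$.

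A \emph{threshold function} on a finite set $X\subset\Z^d$ is the indicator function of a set $\{x\in X\mid h(x)\ge0\}$, with $h$ a real affine function. We let $T(X)$ denote the number of threshold functions on $X$.

A \emph{window} is a finite set $W\subset\Z^k$ of rank $k+1$. A \emph{pattern} on $W$ is a function $x\mapsto\lfloor h(x)\rfloor$ on $W$, with $h$ real affine. Two patterns are \emph{equivalent} if they differ by an affine function with integer coefficients. We let $R(W)$ denote the number of equivalence classes. For example, $R(\{0,\ldots,n\})=\St(n)-1$ for $n\ge1$, because the two constant words give equivalent patterns.

The \emph{cell} of a pattern $f$ is the set
\[
C_f=\{h\mid f(x)<h(x)<f(x)+1\mbox{ for all }x\in W\}.
\]
It is open, bounded and convex. It is also non-empty, since adding a small positive constant to $h$ does not change the pattern. The real affine functions on $\R^k$, modulo those with integer coefficients, form a torus $G$ of dimension $k+1$. For $h$ an affine function or an element of $G$, we write $L_h=\{x\in\Z^k\mid h(x)\in\Z\}$.

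We use the following form of Zaslavsky's theorem \cite{Zas77}.

\begin{proposition}\label{prop:zas}
A finite set $\mathcal H$ of affine hyperplanes cuts a non-empty open convex set $C$ into
$\sum_{\mathcal B}(-1)^{|\mathcal B|-\operatorname{codim}\bigcap\mathcal B}$
components, where $\mathcal B$ ranges over the subsets of $\mathcal H$ whose intersection meets $C$.
\end{proposition}

The next lemma is a reformulation of known results \cite{Win66,ERS09,Moci12}.

\begin{lemma}\label{lem:cells}
For every non-empty finite set $X\subset\Z^d$ and every window $W\subset\Z^k$,
\[
T(X)=2\sum_{r\equiv d\ (\mathrm{mod}\ 2)}\mu_r(X),\qquad R(W)=\sum_{h\in G}\mu_{k+1}(W\cap L_h).
\]
\end{lemma}

\begin{proof}
Threshold functions correspond to the components of the complement of the hyperplanes $\{h\mid h(x)=0\}$, $x\in X$. The hyperplanes indexed by $S$ meet in codimension $\rk S$, so $T(X)=\sum_r\mu_r(X)$ by Proposition~\ref{prop:zas}. Since $\sum_r(-1)^r\mu_r(X)=\sum_{S\subseteq X}(-1)^{|S|}=0$, the first formula follows.

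For the second one, let $G_x=\{h\in G\mid x\in L_h\}$. Each cell $C_f$ projects injectively to $G$, and the complement of $\bigcup_{x\in W}G_x$ consists of $R(W)$ open cells. Let $\chi$ be the Euler characteristic with compact supports. By inclusion--exclusion,
\[
(-1)^{k+1}R(W)=\sum_{S\subseteq W}(-1)^{|S|}\,\chi\Big(\bigcap_{x\in S}G_x\Big).
\]
The intersection is a closed subgroup of $G$. If $\rk S\le k$, it has positive dimension and $\chi$ vanishes. Otherwise it is finite, and $\chi$ counts the elements $h$ with $S\subseteq L_h$.\qed
\end{proof}

\section{Special patterns and empty polytopes}\label{sec:main}

We first recall the situation for words. Let $\St$ be the set of finite Sturmian words over $\Sigma=\{a,b\}$. A word $w$ is \emph{bispecial} if $aw,bw,wa,wb\in\St$, and \emph{strictly bispecial} if $\Sigma w\Sigma\subseteq\St$. A \emph{Christoffel word} codes the closest lattice path below, or above, a segment from $(0,0)$ to a point with positive integer coordinates. It is primitive when the segment has no interior lattice point.

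\begin{theorem}[\cite{Fi12}]\label{theor:fici}
A word $w$ is bispecial if and only if $xwy$ is a Christoffel word for some letters $x,y$. It is strictly bispecial if and only if this Christoffel word is primitive.
\end{theorem}

The primitive case goes back to \cite{DelMi94,BeDel97}. The \emph{multiplicity} \cite{Cas97} of $w\in\St$ is
\[
|\Sigma w\Sigma\cap\St|-|\Sigma w\cap\St|-|w\Sigma\cap\St|+1.
\]
It equals $1$ if $w$ comes from a primitive segment, and $0$ in all other cases. Summing over the words of length $n$ gives $\St(n+2)-2\St(n+1)+\St(n)=\phi(n+2)$, and the Lipatov--Mignosi formula follows.

In this section a \emph{lattice} may be any translate of a discrete subgroup of full rank.

\begin{definition}
A finite subset $X$ of a lattice $L$ is convex in $L$ if $X=L\cap\conv X$. It is an empty polytope of $L$ if, moreover, each of its points is a vertex of $\conv X$. We count $\emptyset$ as an empty polytope of rank $0$.
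\end{definition}

When no lattice is named, we mean the integer lattice. The empty polytopes of rank $2$ are the primitive segments. Those of rank $3$ are well known too.

\begin{lemma}\label{lem:polygons}
The empty polytopes of rank $3$ of a lattice $L$ are the triangles $\{x,x+u,x+v\}$ and the parallelograms $\{x,x+u,x+v,x+u+v\}$ such that $u,v$ are independent and $x+\Z u+\Z v=L\cap(x+\R u+\R v)$.
\end{lemma}

\begin{proof}
These sets are clearly empty polytopes. Conversely, by Pick's theorem any three vertices of an empty polygon generate the lattice of its plane. Among five points of a planar lattice, some two have their midpoint in the lattice, so there are at most four vertices. If there are four, write them as $x$, its two neighbours $x+u$ and $x+v$, and $x+iu+jv$ with $i,j\ge1$. The two triangles containing $x$ and the last vertex show that $i=j=1$.\qed
\end{proof}

Multiplicities extend to patterns as follows. Let $W\subset\Z^k$ be a convex window with vertex set $V$, and suppose that $W\setminus V$ is still a window. For a pattern $f$ on $W\setminus V$ and $U\subseteq V$, let $\ext(f,U)$ be the number of patterns on $W\setminus U$ that extend $f$. We set
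\[
\mult(f)=\sum_{U\subseteq V}(-1)^{|U|}\ext(f,U).
\]

\begin{proposition}\label{prop:mult}
The integer $(-1)^{|V|-k-1}\mult(f)$ is the number of real affine functions $h$ such that $\lfloor h\rfloor=f$ on $W\setminus V$ and $V$ is an empty polytope of $L_h$.
\end{proposition}

\begin{proof}
The extensions to $W\setminus U$ correspond to the components into which $C_f$ is cut by the hyperplanes $h(x)=z$, for $x\in V\setminus U$ and $z\in\Z$. Expand their number by Proposition~\ref{prop:zas}. A family $\mathcal B$ with a common point has at most one hyperplane for each vertex. It cancels in the alternating sum over $U$ unless it has one for every vertex. In that case it meets in a single point $h\in C_f$, and contributes $(-1)^{|V|-k-1}$. Finally, $h$ lies in $C_f$ and is integral on $V$ exactly when $\lfloor h\rfloor=f$ on $W\setminus V$ and $W\cap L_h=V$.\qed
\end{proof}

So the patterns of non-zero multiplicity are the internal parts of digitized empty polytopes, just as strictly bispecial words are the internal parts of digitized primitive segments. Their multiplicities, summed over the equivalence classes, give $\Delta R(W)$, where for a function $F$ and a set $X$ with vertex set $V$ we write
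\[
\Delta F(X)=\sum_{U\subseteq V}(-1)^{|U|}F(X\setminus U).
\]
The next lemma computes such differences with no restriction on $X\setminus V$, and sums them.

\begin{lemma}\label{lem:delta}
Let $X$ be convex in a lattice $L$. Then $\Delta\mu_r(X)=(-1)^{|X|-r}$ if $X$ is an empty polytope of rank $r$, and $\Delta\mu_r(X)=0$ otherwise. Moreover, $\mu_r(X)$ is the sum of $\Delta\mu_r(Y)$ over the subsets $Y\subseteq X$ that are convex in $L$.
\end{lemma}

\begin{proof}
By inclusion--exclusion, $\Delta\mu_r(X)$ is the sum of $(-1)^{|S|-r}$ over the sets $S$ of rank $r$ with $V\subseteq S\subseteq X$. All the sets between $V$ and $X$ have the same rank, so the sum vanishes unless $V=X$ and $\rk X=r$. These sets $S$ are also exactly those with $L\cap\conv S=X$. The last claim follows by grouping the terms of $\mu_r(X)$ according to $Y=L\cap\conv S$, which is contained in $X$ by convexity.\qed
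\end{proof}

For $Q\subset\Z^k$ of rank $k+1$, let $e(Q)$ be the number of $h\in G$ such that $Q$ is an empty polytope of $L_h$. Our main result can now be stated.

\begin{theorem}\label{theor:main}
Let $X\subset\Z^d$ be convex and non-empty, and let $W\subset\Z^k$ be a convex window. Then
\[
T(X)=2\sum_{Q}(-1)^{|Q|-d},\qquad R(W)=\sum_{Q}(-1)^{|Q|-k-1}e(Q).
\]
The first sum ranges over the empty polytopes $Q\subseteq X$ with $\rk Q\equiv d\pmod 2$, and the second over the sets $Q\subseteq W$ of rank $k+1$.
\end{theorem}

\begin{proof}
Substitute Lemma~\ref{lem:delta} in the two formulae of Lemma~\ref{lem:cells}. In the second formula, only the $h$ such that $W\cap L_h$ has rank $k+1$ contribute. For these $h$, the set $L_h$ is a lattice and $W\cap L_h$ is convex in it.\qed
\end{proof}

For $k=1$, only the pairs $Q=\{x,y\}$ contribute, with $e(Q)=\phi(|x-y|)$, and we recover the Lipatov--Mignosi formula. For $d=2$, we recover the fact that $T(X)/2-1$ is the number of primitive segments in $X$.

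\section{Enumeration in dimension three}\label{sec:three}

For $r_1,r_2\in\Z^2$, put $\phi(r_1,r_2)=\phi(|\det(r_1,r_2)|)$ if the determinant is non-zero and the four coordinates have greatest common divisor $1$. Put $\phi(r_1,r_2)=0$ otherwise. This number does not change when the $2\times2$ matrix is transposed. For $r=(a,b)\in\R^2$, let
\[
t_n(r)=\big(n-\max(|a|,|b|,|a-b|)\big)_+,\qquad s_n(r)=\big(n-|a|-|b|\big)_+,
\]
where $z_+=\max(z,0)$. For integer $r$, these are the numbers of translates of $\{0,a,b\}$ and of $\{0,a,b,a+b\}$ contained in $\{0,\ldots,n-1\}$.

\begin{proposition}\label{prop:window}
Give the weight $\phi(u,v)$ to each triangle $\{x,x+u,x+v\}$ and to each parallelogram $\{x,x+u,x+v,x+u+v\}$. For a convex window $W\subset\Z^2$, the number $R(W)$ is the total weight of the triangles in $W$ minus the total weight of the parallelograms in $W$.
\end{proposition}

\begin{proof}
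By Lemma~\ref{lem:polygons}, only triangles and parallelograms contribute to Theorem~\ref{theor:main}, and $e(Q)$ counts the $h\in G$ with $L_h=x+\Z u+\Z v$. Such an $h$ is determined by its linear part, which can be any injective character of $\Z^2/(\Z u+\Z v)$. This group has order $|\det(u,v)|$, and it is cyclic exactly when the four coordinates are coprime. Hence $e(Q)=\phi(u,v)$.\qed
\end{proof}

\begin{corollary}\label{cor:cubes}
For all $m,n\ge2$, the number of $(m,n)$-cubes is
\begin{align*}
U_{m,n}={}&\St(m-1)+\St(n-1)-1\\
&+\sum_{r_1,r_2\in\Z^2}\phi(r_1,r_2)\left(\frac{t_m(r_1)t_n(r_2)}{6}-\frac{s_m(r_1)s_n(r_2)}{8}\right).
\end{align*}
\end{corollary}

\begin{proof}
Let $W$ be the $m\times n$ rectangle. A triangle arises from $6$ triples $(x,u,v)$, and a parallelogram from $8$. Writing $r_j=(u_j,v_j)$, we see from Proposition~\ref{prop:window} that the last sum is $R(W)$.

The horizontal differences of the pattern $f=\lfloor\alpha i+\beta j+\gamma\rfloor$ lie in $\{\lfloor\alpha\rfloor,\lceil\alpha\rceil\}$. If they are all equal, $\alpha$ can be replaced by their common value. The same holds vertically. So $f$ is an $(m,n)$-cube if and only if $f(0,0)=0$ and all its differences lie in $\{0,1\}$. An equivalence class therefore contains $2^c$ cubes, where $c\in\{0,1,2\}$ is the number of directions in which its differences are constant. There are $\St(n-1)-1$ classes with constant horizontal differences, $\St(m-1)-1$ with constant vertical differences, and one with both. Thus $U_{m,n}=R(W)+(\St(m-1)-1)+(\St(n-1)-1)+1$.\qed
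\end{proof}

\begin{corollary}\label{cor:box}
A convex set $X\subset\Z^3$ has $2(|X|+N_3-N_4)$ threshold functions, if it is non-empty and contains $N_3$ empty triangles and $N_4$ empty parallelograms. In particular, for the box $X$ with $n_1\times n_2\times n_3$ points,
\[
T(X)=2n_1n_2n_3+\sum_{r_1,r_2,r_3}\bigg(\frac13\prod_{j=1}^3t_{n_j}(r_j)-\frac14\prod_{j=1}^3s_{n_j}(r_j)\bigg),
\]
where the sum ranges over the triples of vectors that generate the group $\Z^2$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{theor:main} and Lemma~\ref{lem:polygons}. Two vectors $u,v\in\Z^3$ form a basis of the integer vectors of a plane exactly when their $2\times2$ minors are coprime, that is, when the three vectors $r_j=(u_j,v_j)$ generate $\Z^2$.\qed
\end{proof}

\begin{example}
The set $\{0,1\}^3$ contains $56$ empty triangles and $12$ empty parallelograms. We find the classical number $2(8+56-12)=104$ of Boolean threshold functions of three variables.

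Table~\ref{tab:example} lists the triangles and parallelograms of the $3\times3$ window. It gives $R(W)=80-21=59$, and so $U_{3,3}=4+4-1+59=66$. Of these cubes, $\St(4)=14$ occur with $\alpha=\beta$. Since the parameters of a given cube form a convex set, $(66+14)/2=40$ occur with $\alpha\le\beta$. This is the known number of ``tricubes'' (cf.~\cite{BCK07}).
\end{example}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
\ $|\det(u,v)|$\ \ &\ gcd of the coordinates\ \ &\ weight\ \ &\ triangles\ \ &\ parallelograms\ \ \\ \hline
1&1&1&32&12\\
2&1&1&32&9\\
3&1&2&4&0\\
4&1&2&4&0\\
4&2&0&4&1\\ \hline
\end{tabular}
\end{center}
\caption{The $76$ triangles and $22$ parallelograms of the $3\times3$ window. Their total weights are $80$ and $21$.\label{tab:example}}
\end{table}

\begin{theorem}\label{theor:three}
As $n\to\infty$,
\begin{align*}
U_{n,n}&=\frac{17}{144\pi^2\zeta(3)}\,n^8+O(n^7\log n),\\
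T(\{0,\ldots,n-1\}^3)&=\frac{14}{9\pi^2\zeta(3)}\,n^9+O(n^8\log n).
\end{align*}
\end{theorem}

\begin{proof}
For a subgroup $\Gamma\subseteq\Z^2$ of finite index $[\Gamma]$, let $\nu(\Gamma)$ be a product over the primes $p$. The factor at $p$ is $1$, $-1$ or $p$ if the $p$-part of $\Z^2/\Gamma$ is trivial, $\Z/p$ or $(\Z/p)^2$ respectively, and it is $0$ otherwise. The sum of $|\nu(\Gamma)|$ over the subgroups of index $q$ is at most $\sigma(q)$, the sum of the divisors of $q$. Moreover,
\[
\sum_\Gamma\nu(\Gamma)[\Gamma]^{-3}=\prod_p(1-p^{-2})(1-p^{-3})=\frac{1}{\zeta(2)\zeta(3)}.
\]

If $\Gamma_0$ has finite index, then $\sum_{\Gamma\supseteq\Gamma_0}\nu(\Gamma)[\Gamma]^{-z}$ is also a product over the primes. Its factor at $p$ is $1$, $1-p^{-z}$ or $(1-p^{-z})(1-p^{1-z})$, according as $\Gamma_0$ has rank $2$, $1$ or $0$ modulo $p$. For $z=0$ the product is the indicator of $\Gamma_0=\Z^2$. For $z=1$ and $\Gamma_0=\Z r_1+\Z r_2$, it is $\phi(r_1,r_2)/|\det(r_1,r_2)|$. Hence, for equal sides, the sums in Corollaries~\ref{cor:cubes} and~\ref{cor:box} are $n^4S_2$ and $n^3S_3$, where
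\[
S_j=\sum_\Gamma\nu(\Gamma)[\Gamma]^{j-3}\sum_{r_1,\ldots,r_j\in\Gamma}F_j(r_1/n,\ldots,r_j/n).
\]
Here the inner sum is restricted to the tuples that span $\R^2$, and
\begin{align*}
F_2&=|\det(r_1,r_2)|\left(\tfrac16t_1(r_1)t_1(r_2)-\tfrac18s_1(r_1)s_1(r_2)\right),\\
F_3&=\tfrac13t_1(r_1)t_1(r_2)t_1(r_3)-\tfrac14s_1(r_1)s_1(r_2)s_1(r_3).
\end{align*}
Both functions are Lipschitz and supported in $[-1,1]^{2j}$.

Let $q=[\Gamma]$. If $q\le n$, we split $\Gamma$ into $q$ cosets of $q\Z^2$ and compare with an integral. The inner sum is then $(n^2/q)^j(\int F_j+O(q/n))$. The non-spanning tuples do not affect this estimate. Indeed, $F_2$ vanishes on them, and $[-n,n]^2$ contains only $O(n^3)$ non-spanning integer triples, as one sees by summing $O(n^3/|v|^3)$ over the primitive directions $v$.

If $q>n$, the inner sum is $O((n^2/q)^j)$. This is because a lattice with two independent vectors in $[-n,n]^2$ has $O(n^2/q)$ points there, by Pick's theorem. Altogether,
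\[
\frac{S_j}{n^{2j}}=\frac{\int F_j}{\zeta(2)\zeta(3)}+O\bigg(\sum_{q\le n}\frac{\sigma(q)}{nq^2}+\sum_{q>n}\frac{\sigma(q)}{q^3}\bigg)=\frac{\int F_j}{\zeta(2)\zeta(3)}+O\Big(\frac{\log n}{n}\Big).
\]

It remains to integrate. Both $t_1$ and $s_1$ have the form $(1-\|r\|)_+$. The unit ball is a hexagon for $t_1$ and a square for $s_1$, and in both cases consecutive vertices $v,v'$ have determinant $1$. On the cone over a side write $r=\ell((1-x)v+xv')$, so that $dr=\ell\,d\ell\,dx$. Since $\int_0^1\ell(1-\ell)\,d\ell=1/6$, we get $\int t_1=1$ and $\int s_1=2/3$. Thus $\int F_3=1/3-2/27=7/27$.

Next, $\int_0^1\ell^2(1-\ell)\,d\ell=1/12$. The mean of $|\det|$ over a pair of equal or opposite sides is $1/3$. Over any other pair it is $3/4$ for the hexagon and $1/2$ for the square. Therefore
\[
\int F_2=\frac1{144}\left(\frac16\Big(12\cdot\frac13+24\cdot\frac34\Big)-\frac18\Big(8\cdot\frac13+8\cdot\frac12\Big)\right)=\frac{17}{864}.
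\]
The result follows from $\zeta(2)=\pi^2/6$.\qed
\end{proof}

\section{Enumeration in every dimension}\label{sec:all}

From rank $4$ on there are infinitely many types of empty polytopes. We therefore collect the terms of Theorem~\ref{theor:main} that lie in one hyperplane. Their sum is the positive number $\mu$, which we share equally among the bases. Accordingly, we put
\[
\rho(Y)=\mu(Y)/b(Y).
\]
By (\ref{eq:nbc}), we have $0<\rho(Y)\le1$.

Fix $d\ge2$ and let $k=d-1$. Let $e_0=0$, and let $e_1,\ldots,e_k$ be the standard basis of $\R^k$. Let $\mathcal L$ be the set of lattices $\Lambda\subset\R^k$ that contain $\Z^k$, and write $[\Lambda]$ for the index of $\Z^k$ in $\Lambda$. Duality and the Hermite normal form give the classical identity
\begin{equation}\label{eq:zeta}
\sum_{\Lambda\in\mathcal L}[\Lambda]^{-z}=\zeta(z)\zeta(z-1)\cdots\zeta(z-k+1)\qquad(z>k).
\end{equation}
So we can define a random lattice $\Lambda\in\mathcal L$ by
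\[
\Pr(\Lambda=\Lambda_0)=\frac{[\Lambda_0]^{-d}}{\zeta(2)\zeta(3)\cdots\zeta(d)}.
\]

A \emph{convex body} is a compact convex set with non-empty interior. For a convex body $K$ in $\R^d$ or in $\R^k$, let $A_K$ be the random affine map on $\R^k$ that sends $e_0,\ldots,e_k$ to independent uniform points of $K$. We take $A_K$ independent of $\Lambda$. The set $Y_K=\Lambda\cap A_K^{-1}(K)$ is almost surely finite, and it contains $e_0,\ldots,e_k$. Define
\[
\theta(K)=\E\,\rho(Y_K)\quad(K\subset\R^d),\qquad
\tau(K)=\frac{\E\big[\,|\det A_K|\,\rho(Y_K)\big]}{\vol K}\quad(K\subset\R^k).
\]
These constants are positive and affinely invariant. We write $\theta_d=\theta([0,1]^d)$.

The first lemma is an instance of Ekedahl's sieve \cite{Eke91}. We include a proof because we need it for boxes of arbitrary shape.

\begin{lemma}\label{lem:sieve}
Let $2\le n_1\le\cdots\le n_d$ be integers. Let $r_1,\ldots,r_d$ be independent, with $r_j$ uniform in $\{-n_j,\ldots,n_j\}^k$. The probability that these vectors have rank less than $k$ modulo some prime $p>P$ is $O_d(1/P+1/n_1)$.
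\end{lemma}

\begin{proof}
By fixing all coordinates but one, we see that $r_j$ lies in a given proper subspace modulo $p$ with probability at most $1/p+1/n_j$. Likewise, it lies in a given proper rational subspace with probability at most $1/n_j$. So we may discard the event, of probability $O(1/n_1)$, that $r_1,\ldots,r_k$ are linearly dependent over the rationals.

If the rank modulo $p$ is at most $k-1=d-2$, there are indices $i<j$ such that each of $r_i,r_j$ lies in the span modulo $p$ of its predecessors. Both spans are proper subspaces. Fix $i$ and $j$. For a prime $p\le n_i$ this event has probability at most $4/p^2$, so these primes contribute $O(1/P)$.

A prime $p>n_i$ must divide a fixed non-zero $i\times i$ minor of $r_1,\ldots,r_i$, whose absolute value is at most $i!\,n_i^i$. Given $r_1,\ldots,r_{j-1}$, there are thus $O(1)$ candidate primes. For each of them the condition on $r_j$ has probability at most $2/n_1$.\qed
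\end{proof}

In what follows, $D$ is a diagonal matrix, and $D\to\infty$ means that its smallest diagonal entry tends to infinity. The next lemma refines the known density of primitive integer matrices (cf.~\cite{MRW11}).

\begin{lemma}\label{lem:equi}
Let $K\subset\R^d$ be a convex body. Let $A:\R^k\to\R^d$ be the affine map that sends $e_0,\ldots,e_k$ to independent uniform points of $DK\cap\Z^d$, and let $\Lambda_A=A^{-1}(\Z^d)$. As $D\to\infty$, the map $A$ is injective with probability tending to $1$, and $(D^{-1}A,\Lambda_A)$ converges in distribution to $(A_K,\Lambda)$.
\end{lemma}

\begin{proof}
Let $M$ be the $d\times k$ matrix of the linear part of $A$. If $A$ is injective, $\Lambda_A$ is the dual of the lattice generated by the rows of $M$. Fix $\Lambda_0\in\mathcal L$, and let the rows of $C$ form a basis of its dual. Then $\Lambda_A=\Lambda_0$ if and only if $M=M'C$ for an integer matrix $M'$ that has rank $k$ modulo every prime.

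For $P\ge[\Lambda_0]$, let $E_P$ be the same event with only the primes $p\le P$ taken into account. It depends on $A$ modulo $q=[\Lambda_0]\prod_{p\le P}p$, and it holds for a proportion
\[
[\Lambda_0]^{-d}\prod_{p\le P}\ \prod_{j=2}^{d}(1-p^{-j})
\]
of the residue classes. By convergence of Riemann sums, $D^{-1}A$ and $A\bmod q$ converge jointly to $A_K$ and an independent uniform residue class.

If $E_P$ holds and $\Lambda_A\neq\Lambda_0$, then $M$ has rank less than $k$ modulo a prime $p>P$. The $j$th row of $M$ has entries $O(D_{jj})$, and each value of $M$ has probability $O((\det D)^{-k})$. So, by Lemma~\ref{lem:sieve}, this happens with probability $O(1/P)+o(1)$. Letting $D\to\infty$ and then $P\to\infty$, we obtain
\[
\E\big[F(D^{-1}A)\,\mathbf 1_{\Lambda_A=\Lambda_0}\big]\longrightarrow\Pr(\Lambda=\Lambda_0)\,\E F(A_K)
\]
for every bounded continuous $F$. The limiting probabilities add up to $1$, which proves both claims.\qed
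\end{proof}

\begin{theorem}\label{theor:all}
Let $d=k+1\ge2$, and let $D\to\infty$.
\begin{enumerate}
\item If $K\subset\R^d$ is a convex body and $X=DK\cap\Z^d$, then $T(X)\sim2\theta(K)|X|^d/d!$.
\item If $K\subset\R^k$ is a convex body and $W=DK\cap\Z^k$, then $R(W)\sim\tau(K)|W|^{d+1}/d!$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cells}, $T(X)=2\mu_d(X)+O(|X|^{d-2})$. A hyperplane $H$ spanned by points of $X$ is spanned by exactly $d!\,b(X\cap H)$ ordered $d$-tuples of them. Hence, with $A$ as in Lemma~\ref{lem:equi},
\[
d!\,\mu_d(X)=|X|^d\;\E\,\rho\big(\Lambda_A\cap A^{-1}(DK)\big),
\]
where non-injective maps contribute $0$. For fixed $\Lambda_0$, the set $\Lambda_0\cap B^{-1}(K)$ is locally constant around every injective affine map $B$ that sends no point of $\Lambda_0$ to the boundary of $K$. The other maps $B$ form a null set. Since $\rho$ is bounded, Lemma~\ref{lem:equi} shows that the expectation tends to $\theta(K)$.

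For the second claim, Lemma~\ref{lem:cells} gives in the same way
\[
d!\,R(W)=\sum_{(x_0,\ldots,x_k)}\ \sum_{h}\rho(W\cap L_h).
\]
Here $(x_0,\ldots,x_k)$ ranges over the ordered bases of $W$, and $h$ over the subgroup of the elements of $G$ that are integral at every $x_i$. This subgroup has order $|\det A|$, where $A$ is the affine map with $A(e_i)=x_i$.

Let $N$ be a common multiple of all these orders that exceeds the entries of $D$. Choose $z_0,\ldots,z_k$ independently and uniformly in $\{0,\ldots,N-1\}$, and let $h$ be the affine function with $h(x_i)=z_i$. The map $(z_i)\mapsto h$ induces a homomorphism from $(\Z/N)^d$ onto the subgroup, so $h$ is uniform in it. The affine map $\tilde A:\R^k\to\R^d$ with $\tilde A(e_i)=(x_i,z_i)$ satisfies $\Lambda_{\tilde A}=A^{-1}(L_h)$. Taking now the $x_i$ independent and uniform in $W$, we get
\[
d!\,R(W)=|W|^d\det D\cdot\E\Big[\,|\det(D^{-1}A)|\;\rho\big(\Lambda_{\tilde A}\cap A^{-1}(DK)\big)\Big].
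\]
Apply Lemma~\ref{lem:equi} to $\tilde A$, with the body $K\times[0,1]$ and last dilation factor $N-1$. The integrand is again bounded and almost everywhere continuous, so the expectation tends to $\tau(K)\vol K$. Since $|W|\sim\det D\cdot\vol K$, the claim follows.\qed
\end{proof}

The constants do not depend on how $D$ tends to infinity, so Theorem~\ref{theor:three} identifies them for the square and the cube.

\begin{corollary}\label{cor:rect}
As $\min(m,n)\to\infty$, one has $U_{m,n}\sim17m^4n^4/(144\pi^2\zeta(3))$. For fixed $d\ge2$, as $\min_jn_j\to\infty$, the box with $n_1\times\cdots\times n_d$ points has asymptotically $2\theta_d(n_1\cdots n_d)^d/d!$ threshold functions. Here $\theta_2=6/\pi^2$ and $\theta_3=14/(3\pi^2\zeta(3))$.
\end{corollary}

\section{Grids of large dimension}\label{sec:large}

The constant $\theta_d$ is the proportion of Schl\"afli's bound that a fine grid attains. It is about $0.608$ for $d=2$ and about $0.393$ for $d=3$. Nevertheless it tends to $1$, and the loss is eventually dominated by the parallelograms of Lemma~\ref{lem:polygons}. Odlyzko \cite{Odl88} found a similar predominance of three-term combinations in subspaces spanned by random sign vectors.

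\begin{theorem}\label{theor:large}
There is a constant $\kappa<2/3$ such that, as $d\to\infty$,
\[
\theta_d=1-\frac{d(d-1)(d-2)}{8}\Big(\frac23\Big)^d+O(\kappa^d).
\]
\end{theorem}

\begin{proof}
Take $K=[-\frac12,\frac12]^d$, and write $Y=Y_K$ and $x_i=A_K(e_i)$. Let $V_0,\ldots,V_d$ be independent and uniform in $[-\frac12,\frac12]$. By Ball's cube slicing theorem \cite{Ball86}, the density of $\sum a_iV_i$ is at most $\sqrt2/|a|$, where $|a|$ is the Euclidean norm of $a\ne0$.

Let $y$ be a rational point of $\R^k$. Let $\lambda_0,\ldots,\lambda_k$ be its barycentric coordinates with respect to $e_0,\ldots,e_k$, and let $q$ be their least common denominator. The point $y$ is determined by the vector $a=(q\lambda_0,\ldots,q\lambda_k,-q)\in\Z^{d+1}$, whose entries add up to $0$. The lattice $\Z^k+\Z y$ has index $q$, so $\Pr(y\in\Lambda)=q^{-d}$ by (\ref{eq:zeta}). The $d$ coordinates of $A_K(y)=\sum\lambda_ix_i$ are independent. Hence
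\begin{equation}\label{eq:ball}
\Pr(y\in Y)=\bigg(\frac1q\Pr\Big(\Big|\sum_{i=0}^k\lambda_iV_i\Big|\le\frac12\Big)\bigg)^d\le\bigg(\frac{\sqrt2}{|a|}\bigg)^d,
\end{equation}
because the quantity raised to the power $d$ is the density of $\sum_{i=0}^da_iV_i$ at $0$.

The integer $|a|^2$ is even. It equals $2$ exactly for the points $e_i$. It equals $4$ exactly for the points $e_i+e_j-e_l$ with $i,j,l$ distinct, which we call \emph{parallelogram points}. We claim that $Y$ contains a point with $|a|^2\ge6$ with probability $O(0.6^d)$.

We first bound $|a|$. By (\ref{eq:zeta}), $\E[\Lambda]^{1/2}=\prod_{j=2}^d\zeta(j-\frac12)/\zeta(j)$ is bounded, so $\Pr([\Lambda]>4^d)=O(2^{-d})$. Let $\delta_i$ be the distance from $x_i$ to the linear span of the other $x_j$. By Ball's theorem, $\Pr(\delta_i\le2^{-d})=O(2^{-d})$. Every $y\in Y$ satisfies $q\le[\Lambda]$ and $|\lambda_i|\delta_i\le|A_K(y)|\le\sqrt d/2$. So, outside an event of probability $O(d2^{-d})$, all the points of $Y$ have $|a|\le d\,8^d$.

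We now sum (\ref{eq:ball}) over this range. If $|a|^2\le\eta d$, then $\sum|a_i|\le\eta d$, and there are at most $2^{\eta d}\binom{d+1+\lfloor\eta d\rfloor}{d+1}$ such vectors. Fix $\eta>0$ so small that this number is $O(1.03^d)$. The vectors with $6\le|a|^2\le\eta d$ then contribute $O(1.03^d\,3^{-d/2})=O(0.6^d)$.

For $r\ge\sqrt{\eta d}$, a vector $a$ with $|a|\le2r$ is determined by its first $d$ entries. The number of such vectors is therefore at most the volume of a $d$-dimensional ball of radius $2r+\sqrt d/2$. This is at most $(cr/\sqrt d)^d$, with $c$ depending only on $\eta$. So the vectors with $r\le|a|\le2r$ contribute at most $(c\sqrt{2/d})^d$. Since $O(d)$ such ranges suffice, the claim follows.

Let $J$ be the number of parallelogram points in $Y$. As $\Pr(|V_0+V_1-V_2|\le\frac12)=2/3$, we have
\[
\E J=\frac{d(d-1)(d-2)}2\Big(\frac23\Big)^d.
\]
Two distinct parallelogram points impose two conditions of the form $|V_i+V_j-V_l|\le\frac12$. These define distinct convex bodies of volume $2/3$ in the cube, and they involve at most six variables. There are finitely many configurations up to renaming, so the intersection has volume at most an absolute constant $\kappa_0<2/3$. Thus $\E[J(J-1)]\le d^6\kappa_0^d$. It follows that $\Pr(J\ge2)\le d^6\kappa_0^d$ and $\Pr(J=1)=\E J+O(d^6\kappa_0^d)$.

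If $Y=\{e_0,\ldots,e_k\}$, then $\rho(Y)=1$. If $Y$ has just one more point, and this is a parallelogram point, then $b(Y)=4$ and $\mu(Y)=3$, so $\rho(Y)=3/4$. All the other cases together have probability $O(0.6^d+d^6\kappa_0^d)$. Therefore $\theta_d=1-\frac14\E J+O(\kappa^d)$ for any $\kappa$ with $\max(0.6,\kappa_0)<\kappa<2/3$.\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{AcZu91}
D.~M. Acketa and J.~D. \v{Z}uni\'c.
On the number of linear partitions of the $(m,n)$-grid.
{\em Inform. Process. Lett.}, 38:163--168, 1991.

\bibitem{Ale10}
M.~A. Alekseyev.
On the number of two-dimensional threshold functions.
{\em SIAM J. Discrete Math.}, 24:1617--1631, 2010.

\bibitem{Ball86}
K.~Ball.
Cube slicing in $\R^n$.
{\em Proc. Amer. Math. Soc.}, 97:465--473, 1986.

\bibitem{BHPT01}
I.~B\'ar\'any, G.~Harcos, J.~Pach, and G.~Tardos.
Covering lattice points by subspaces.
{\em Period. Math. Hungar.}, 43:93--103, 2001.

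\bibitem{BeDel97}
J.~Berstel and A.~de~Luca.
Sturmian words, Lyndon words and trees.
{\em Theoret. Comput. Sci.}, 178:171--203, 1997.

\bibitem{BePo93}
J.~Berstel and M.~Pocchiola.
A geometric proof of the enumeration formula for Sturmian words.
{\em Internat. J. Algebra Comput.}, 3:349--355, 1993.

\bibitem{Bj92}
A.~Bj\"orner.
The homology and shellability of matroids and geometric lattices.
In {\em Matroid Applications}, pages 226--283. Cambridge University Press, 1992.

\bibitem{BCK07}
V.~Brimkov, D.~Coeurjolly, and R.~Klette.
Digital planarity---a review.
{\em Discrete Appl. Math.}, 155:468--495, 2007.

\bibitem{Cas97}
J.~Cassaigne.
Complexit\'e et facteurs sp\'eciaux.
{\em Bull. Belg. Math. Soc.}, 4:67--88, 1997.

\bibitem{DTZ09}
A.~Daurat, M.~Tajine, and M.~Zouaoui.
About the frequencies of some patterns in digital planes. Application to area estimators.
{\em Computers \& Graphics}, 33:11--20, 2009.

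\bibitem{DelMi94}
A.~de~Luca and F.~Mignosi.
Some combinatorial properties of Sturmian words.
{\em Theoret. Comput. Sci.}, 136:361--385, 1994.

\bibitem{DJVV12}
E.~Domenjoud, D.~Jamet, D.~Vergnaud, and L.~Vuillon.
Enumeration formula for $(2,n)$-cubes in discrete planes.
{\em Discrete Appl. Math.}, 160:2158--2171, 2012.

\bibitem{EdRe00}
P.~H. Edelman and V.~Reiner.
Counting the interior points of a point configuration.
{\em Discrete Comput. Geom.}, 23:1--13, 2000.

\bibitem{ERS09}
R.~Ehrenborg, M.~Readdy, and M.~Slone.
Affine and toric hyperplane arrangements.
{\em Discrete Comput. Geom.}, 41:481--512, 2009.

\bibitem{Eke91}
T.~Ekedahl.
An infinite version of the Chinese remainder theorem.
{\em Comment. Math. Univ. St. Paul.}, 40:53--59, 1991.

\bibitem{Fi12}
G.~Fici.
A characterization of bispecial Sturmian words.
In {\em MFCS 2012}, LNCS 7464, pages 383--394. Springer, 2012. arXiv:1204.1672.

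\bibitem{HaMe13}
P.~Haukkanen and J.~K. Merikoski.
Asymptotics of the number of threshold functions on a two-dimensional rectangular grid.
{\em Discrete Appl. Math.}, 161:13--18, 2013.

\bibitem{IrKo98}
A.~A. Irmatov and \v{Z}.~D. Kovijani\'c.
On the asymptotics of the logarithm of the number of threshold functions in $K$-valued logic.
{\em Discrete Math. Appl.}, 8:331--355, 1998.

\bibitem{Kho15}
D.~Khoshnoudirad.
A further study for the upper bound of the cardinality of Farey vertices and application in discrete geometry.
{\em J. Algebra Comb. Discrete Struct. Appl.}, 2:169--190, 2015.

\bibitem{KLB90}
J.~Koplowitz, M.~Lindenbaum, and A.~Bruckstein.
The number of digital straight lines on an $N\times N$ grid.
{\em IEEE Trans. Inform. Theory}, 36:192--197, 1990.

\bibitem{Lip82}
E.~P. Lipatov.
A classification of binary collections and properties of homogeneity classes.
{\em Problemy Kibernet.}, 39:67--84, 1982.

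\bibitem{MRW11}
G.~Maze, J.~Rosenthal, and U.~Wagner.
Natural density of rectangular unimodular integer matrices.
{\em Linear Algebra Appl.}, 434:1319--1324, 2011.

\bibitem{Mig91}
F.~Mignosi.
On the number of factors of Sturmian words.
{\em Theoret. Comput. Sci.}, 82:71--84, 1991.

\bibitem{Moci12}
L.~Moci.
A Tutte polynomial for toric arrangements.
{\em Trans. Amer. Math. Soc.}, 364:1067--1088, 2012.

\bibitem{Odl88}
A.~M. Odlyzko.
On subspaces spanned by random selections of $\pm1$ vectors.
{\em J. Combin. Theory Ser. A}, 47:124--133, 1988.

\bibitem{Win66}
R.~O. Winder.
Partitions of $N$-space by hyperplanes.
{\em SIAM J. Appl. Math.}, 14:811--818, 1966.

\bibitem{Zas77}
T.~Zaslavsky.
A combinatorial analysis of topological dissections.
{\em Adv. Math.}, 25:267--285, 1977.

\bibitem{Zue89}
Yu.~A. Zuev.
Asymptotics of the logarithm of the number of threshold functions of the algebra of logic.
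{\em Soviet Math. Dokl.}, 39:512--513, 1989.

\end{thebibliography}
\end{document}
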